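\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Vn}{V^{nc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Two-phase vortex sheets without Nash--Moser iteration]
{Vortex sheets for inviscid liquid-gas two-phase flow without Nash--Moser iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

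\begin{abstract}
We give a short proof of the theorem of Huang, Wang and Yuan on the existence and uniqueness of supersonic vortex sheets for inviscid liquid-gas flow in two dimensions. The equations are written so that the boundary conditions are linear and the linearization has the same structure at every state near the background. After a tangential paralinearization, one application of Schauder's theorem replaces the Nash--Moser scheme and its tame estimates. The linear $L^2$ estimate, which the earlier existence proofs quote, is proved here as well.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures of a liquid and a gas are met in oil wells, pipelines and cooling circuits, and they are often described by drift-flux models. If the phases share one velocity $\mathbf u=(v,u)$ and the momentum of the gas is neglected, the inviscid model in the plane is
\begin{equation}\label{model}
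\left\{\begin{aligned}
&\p_tm+\nabla\cdot(m\mathbf u)=0,\\
&\p_tn+\nabla\cdot(n\mathbf u)=0,\\
&\p_t(n\mathbf u)+\nabla\cdot(n\mathbf u\otimes\mathbf u)+\nabla p=0.
\end{aligned}\right.
\end{equation}
Here $m>0$ and $n>0$ are the masses of gas and liquid per unit volume. The pressure and the sound speed are
\[
p=(\gamma-1)(m+n)^\gamma,\qquad c=\sqrt{(1+m/n)\,p_n}=\sqrt{\gamma p/n},\qquad \gamma>1.
\]
A vortex sheet is a moving curve along which the fluid slips, with no flow through it and no jump in pressure. It is a characteristic free boundary, and the linearized problem loses one derivative even when it is stable.

The stability criterion for a straight sheet in a gas goes back to Miles \cite{Miles}; see also \cite{CM}. For the isentropic Euler equations, Coulombel and Secchi proved the linear estimate \cite{CS04}, nonlinear existence by a Nash--Moser scheme \cite{CS08}, and uniqueness \cite{CS09}. Linear estimates were then obtained for nonisentropic flow by Morando and Trebeschi \cite{MT}, and for \eqref{model} by Ruan, Wang, Weng and Zhu \cite{RWWZ}. Starting from the latter, Huang, Wang and Yuan \cite{HWY} constructed vortex sheets for \eqref{model} by a Nash--Moser scheme in anisotropic Sobolev spaces. The shortest earlier route to their result that we know is due to Ruan and Trakhinin \cite{RT}. They observed that $m/n$ behaves like an entropy, so that the existence theorem of Morando, Trebeschi and Wang \cite{MTW} applies. That theorem in turn rests on \cite{MT}, on tame estimates, and on a Nash--Moser scheme with modified states.

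In this paper we prove the theorem of \cite{HWY} without using any earlier result on vortex sheets or on hyperbolic boundary problems. We quote only the symbolic calculus in Lemma \ref{calculus} and textbook facts on Sobolev spaces and fixed points. The proof has three ingredients.

First, we treat the eikonal equation for the change of variables as one equation of the system. The boundary conditions are then linear. In suitable unknowns the full linearization is a symmetric system with constant boundary matrix, whether or not the state satisfies any constraint. No term has to be dropped, and no modified state has to be built.

Second, we invert the tangential paralinearization in place of the linearization. It acts on every tangential Sobolev space using a fixed number of derivatives of the state, so its $L^2$ theory is also its $H^s$ theory. The paralinearization remainder gains as many derivatives as the inverse loses. Replacing Nash--Moser iteration in this way is an idea of H\"ormander \cite{H90}, recently developed for KAM problems by Alazard and Shao \cite{AS}. Only three normal derivatives enter our fixed point argument. The others are recovered at the end from the vorticity equation, a device used for the linearized problem in \cite{CS08,MTW}.

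Third, we reduce the $L^2$ estimate to two trace inequalities, each involving one side of the sheet only. The estimate is that of \cite{CS04,MT,RWWZ}, for a class of operators that is stable under adjoints and under conjugation by Sobolev weights. Its proof combines known tools. These are the reduction to a wave equation for the pressure (compare \cite{MST}), Kreiss symmetrizers \cite{Kreiss}, the separation of the outgoing mode as in Chen, Hu and Wang \cite{CHW}, Taylor's decoupling of lower order terms \cite{Taylor}, and a positive commutator \cite{H71}. A cutoff that shrinks in time takes the place of the weights transported along bicharacteristics in \cite{CS04}.

Section \ref{problem} formulates the problem and states the theorem. Section \ref{linear} contains the linear theory. In Section \ref{compat} the initial data are converted into a source term, and Section \ref{fixed} gives the fixed point argument. The proof is completed in Section \ref{main}. Appendix \ref{app} collects the facts on paradifferential operators.

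\section{Vortex Sheet Problem}\label{problem}

Let the sheet be the graph of $\varphi(t,x_1)$. As in \cite{FM,CS08,HWY}, its two sides are parametrized by $(x_1,\Phi^\pm(t,x_1,x_2))$, $x_2>0$, in such a way that the curves $x_2=\mathrm{const}$ move with the fluid. We omit the index $\pm$ in formulas valid on each side, and put
\[
D=\p_t+v\p_1,\qquad a=\p_1\Phi,\qquad J=\p_2\Phi,\qquad
\nabla^\Phi=\Big(\p_1-\frac aJ\p_2,\ \frac1J\p_2\Big).
\]
The unknowns $U^\pm=(m^\pm,n^\pm,v^\pm,u^\pm)$ and $\Phi^\pm$ satisfy
\begin{gather}
Dm+m\nabla^\Phi\!\cdot\mathbf u=0,\quad Dn+n\nabla^\Phi\!\cdot\mathbf u=0,\quad
nD\mathbf u+\nabla^\Phi p=0,\quad D\Phi=u\qquad(x_2\ge0),\label{P1}\\
\Phi^+=\Phi^-=\varphi,\qquad m^++n^+=m^-+n^-\qquad(x_2=0),\label{P2}\\
(U^\pm,\Phi^\pm)|_{t=0}=(U_0^\pm,\Phi_0^\pm).\label{P3}
\end{gather}
Solutions are required to satisfy $m,n>0$ and $\inf(\pm\p_2\Phi^\pm)>0$ on the closed domain. The kinematic conditions $\p_t\varphi+v^\pm\p_1\varphi=u^\pm$ are the traces of $D\Phi=u$. Thus this is the problem (2.8)--(2.15) of \cite{HWY}.

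The background is a rectilinear sheet:
\[
\bar U^\pm=(\bar m^\pm,\bar n^\pm,\bar v^\pm,0),\quad \bar\Phi^\pm=\pm x_2,\quad
\bar m^++\bar n^+=\bar m^-+\bar n^-,\quad \bar v^+=-\bar v^->0.
\]
A bar always denotes a background value, and a dot denotes the difference from it. We assume the supersonic condition
\begin{equation}\label{super}
\bar v^+-\bar v^->\big((\bar c^+)^{2/3}+(\bar c^-)^{2/3}\big)^{3/2},\qquad
\bar v^+-\bar v^-\neq\sqrt2\,(\bar c^++\bar c^-).
\end{equation}

The anisotropic space $H^k_*$ is defined like $H^k$, except that $\p_2$ counts as two derivatives, while $\p_t$, $\p_1$ and $\varsigma(x_2)\p_2$ count as one. Here $\varsigma$ is smooth, $\varsigma(0)=0$, and $\varsigma=1$ for $x_2>1$. We need only the continuous inclusions
\begin{equation}\label{incl}
H^{2k}_*\subset H^k\subset H^k_*.
\end{equation}
As in \cite[Section 4.1]{HWY}, an initial front $\varphi_0\in H^{2\alpha+16}(\R)$ comes with a fixed extension $\dot\Phi_0^+=\dot\Phi_0^-$, whose norm in $H_*^{2\alpha+17}(\R^2_+)$ is at most $C\|\varphi_0\|_{H^{2\alpha+16}}$.

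\begin{theorem}[{\cite[Theorem 2.1]{HWY}}]\label{thmHWY}
Let $T>0$, let $\alpha\ge15$ be an integer, and assume \eqref{super}. There is $\delta>0$ with the following property. Let $\dot U_0^\pm\in H_*^{2\alpha+15}(\R^2_+)$ and $\varphi_0\in H^{2\alpha+16}(\R)$ be compactly supported, compatible up to order $\alpha+7$, and of norm at most $\delta$. Then \eqref{P1}--\eqref{P3} has a unique solution on $[0,T]$ with
\[
(\dot U^\pm,\dot\Phi^\pm)\in H_*^{\alpha-1}((0,T)\times\R^2_+),\qquad \varphi\in H^\alpha((0,T)\times\R).
\]
\end{theorem}

Compatibility is defined in Section \ref{compat}. By \eqref{incl}, Theorem \ref{thmHWY} is contained in the following statement, which is the one we prove.

\begin{theorem}\label{thm}
Let $T>0$, let $\alpha\ge15$ be an integer, and assume \eqref{super}. There is $\delta>0$ such that, if the data are compatible up to order $\alpha+7$ and $\|(\dot U_0^\pm,\dot\Phi_0^\pm)\|_{H^{\alpha+7}(\R^2_+)}\le\delta$, then \eqref{P1}--\eqref{P3} has a solution with
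\[
(\dot U^\pm,\dot\Phi^\pm)\in H^{\alpha}((0,T)\times\R^2_+),\qquad \varphi\in H^{\alpha+2}((0,T)\times\R).
\]
It is the only solution with $(\dot U^\pm,\dot\Phi^\pm)\in H^5((0,T)\times\R^2_+)$.
\end{theorem}

\begin{remark}
Existence in the usual Sobolev spaces is known from \cite{MTW,RT}, where the minimal regularity of the data is lower than here. We have not tried to lower the threshold for $\alpha$.
\end{remark}

We now rewrite the problem. Replace $(u^-,\Phi^-)$ by $(-u^-,-\Phi^-)$. This leaves \eqref{P1} unchanged and gives $\bar\Phi=x_2$ on both sides. Following \cite{RT}, let $S=m/n$, and take $W=(p,u,v,S,\Phi)$ as the unknown. Then $m,n,c$ are smooth functions of $(p,S)\in(0,\infty)^2$. Put
\[
e_1=\frac{Dp}{nc^2}+\p_1v,\qquad e_2=nDu.
\]
The mass equations say that $DS=0$ and $Dp+nc^2\nabla^\Phi\cdot\mathbf u=0$. We use the second momentum equation to remove $\p_2p$ from the first. For $J>0$, \eqref{P1} is then equivalent to
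\begin{equation}\label{F}
\cF(W):=\begin{pmatrix}
\p_2u-a\,\p_2v+Je_1\\ \p_2p+Je_2\\ nDv+\p_1p+ae_2\\ DS\\ D\Phi-u
\end{pmatrix}=0,
\end{equation}
and \eqref{P2} becomes
\begin{equation}\label{BC}
\dot p^+=\dot p^-,\qquad \dot\Phi^++\dot\Phi^-=0\qquad(x_2=0).
\end{equation}
From now on $\nabla=(\p_t,\p_1,\p_2)$. We have $\cF(W)=\cG(\dot W,\nabla\dot W)$, where $\cG(z)$ is smooth on the convex set $\{p>0,\ S>0\}$ and $\cG(0)=0$. Let $z^{tan}$ be the part of $z$ that stands for $(\dot W,\p_t\dot W,\p_1\dot W)$. It is important that \emph{$a,e_1,e_2$ and the last three components of $\cG$ depend only on $z^{tan}$}.

\section{Estimates for the Linearized Equations}\label{linear}

\subsection{Weighted spaces and norms}
Let $y=(t,x_1)$, $\Omega=\R^2_y\times\R_+$ and $\Omega_{t_0}=\Omega\cap\{t<t_0\}$. The variable dual to $y$ is $\xi=(\xi_0,\eta)$, and $\lambda\ge1$ is the parameter in the weight $e^{-\lambda t}$. Put
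\[
\tau=\lambda+i\xi_0,\quad \zeta=(\lambda,\xi),\quad \Lambda=|\zeta|,\quad
|g|_l=\|\Lambda^lg\|_{L^2(\R^2)},\quad \|g\|_l^2=\int_0^\infty|g(\cdot,x_2)|_l^2\,dx_2.
\]
Functions of $\zeta$ act as Fourier multipliers. The spaces with these norms are denoted by $H^l$ and $L^2(H^l)$. Norms of pairs are summed over the two sides. A star denotes the complex conjugate or the adjoint.

An operator in $y$ has \emph{order $k$} if it is bounded from $H^{l+k}$ to $H^l$ for each $l$, uniformly in $\lambda$ and $x_2$. The paradifferential operators $T_{\mathsf a}$ and the symbol classes $\Gamma^k_j$ are recalled in Appendix \ref{app}. These operators act in $y$ only. In this section the constants are independent of $\lambda$.

\subsection{The linearized equations}
On each side, let $z$ be a function on $\Omega$ such that
\begin{equation}\label{H}
z=0\ \text{ for }|t|\ge T+2,\qquad
|\p_y^\beta\p_2^jz|+|\p_y^\beta\p_2^3z^{tan}|\le\varepsilon_0\ \text{ for }|\beta|\le4,\ j\le2.
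\end{equation}
We do not assume that $z$ has the form $(\dot W,\nabla\dot W)$. We keep the names $v,n,c,a,J,e_1,e_2$ for the corresponding functions of $z$, and write $v_2$ for the entry that stands for $\p_2v$. For $Y=(Y_p,Y_u,Y_v,Y_S,Y_\Phi)$ define
\[
j_\lambda Y=(Y,(\lambda+\p_t)Y,\p_1Y,\p_2Y),\qquad
\mathbb L_zY=\cG'(z)j_\lambda Y,\qquad \mathbb T_zY=T_{\cG'(z)}j_\lambda Y.
\]
Both operators will be reduced to the following form.

\begin{Definition}\label{defL}
Let $X=\tau+iv\eta$ and $N=1+a^2$. A \emph{model operator} is a pair, one on each side, of $5\times5$ operators $L=A\p_2+T_G+T_{G_0}+R$ with
\[
A=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus0_3,\qquad
G=J\begin{pmatrix}X/(nc^2)&0&i\eta\\0&nX&anX\\i\eta&anX&NnX\end{pmatrix}\oplus XI_2.
\]
Here $(v,n,c,a,J)-(\bar v,\bar n,\bar c,0,1)$ is real and vanishes for $|t|\ge T+2$, and its derivatives $\p_y^\beta\p_2^j$ with $|\beta|\le4$, $j\le2$ are $O(\varepsilon_0)$. The symbols $G_0$ and $\p_2G_0$ are bounded in $\Gamma^0_2$, and $R=R(x_2,\lambda)$ is uniformly bounded from $H^0$ to $H^1$.
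\end{Definition}

We use a variant of Alinhac's good unknown \cite{Alinhac}; for its paradifferential form compare \cite{AM}. Let $V=(q,w,\tilde v,Y_S,\psi)$, where
\begin{equation}\label{good}
\psi=Y_\Phi,\quad q=Y_p+T_{e_2}\psi,\quad w=Y_u-T_aY_v+T_{e_1}\psi,\quad \tilde v=Y_v-T_{v_2/J}\psi.
\end{equation}
This change of unknowns is triangular, so it and its inverse have order $0$.

\begin{lemma}\label{reduce}
Assume \eqref{H} with $\varepsilon_0$ small, and let $\lambda$ be large. Then $\mathbb T_zY=f$ is equivalent to $LV=\mathcal Mf$, where $L$ is a model operator with $R$ of order $-1$, and $\mathcal M$ is invertible and of order $0$. The fifth equation is exactly
\begin{equation}\label{fifth}
\cD\psi-w=f_5,\qquad \cD=T_X+T_{e_1}.
\end{equation}
The same holds for $\mathbb L_z$, with $R$ as in Definition \ref{defL}, if the paraproducts in \eqref{good} and \eqref{fifth} are replaced by products.
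\end{lemma}

\begin{proof}
Start with $\mathbb L_z$, and write $D$ for $\lambda+\p_t+v\p_1$. The fifth row is $D\psi+aY_v-Y_u$, which gives \eqref{fifth}. Modulo undifferentiated terms, the fourth row is $DY_S$ and the first three rows are
\begin{align*}
\p_2Y_u-a\p_2Y_v+e_1\p_2\psi-v_2\p_1\psi+J\p_1Y_v+\tfrac J{nc^2}DY_p
&\equiv\p_2w+J\p_1\tilde v+\tfrac J{nc^2}DY_p,\\
\p_2Y_p+e_2\p_2\psi+JnDY_u&\equiv\p_2q+JnDY_u,\\
nDY_v+anDY_u+\p_1Y_p+e_2\p_1\psi&\equiv nDY_v+anDY_u+\p_1q.
\end{align*}
Up to multiples of $\psi$, we have $(Y_p,Y_u,Y_v)=(q,w+a\tilde v,\tilde v)$. Remove the resulting multiples of $D\psi$ by means of the fifth row, and multiply the third row by $J$. The principal part is now $A\p_2+G$. The matrix $G_0$ of undifferentiated terms is a smooth function of $(z,\p_yz,\p_2z^{tan})$. By Lemma \ref{para}(i), passing from products to paraproducts in this system produces an admissible $R$.

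For $\mathbb T_z$, make the same computation with paraproducts. The normal derivatives combine exactly into $\p_2w$ and $\p_2q$, because $[\p_2,T_{\mathsf a}]=T_{\p_2\mathsf a}$. By Lemma \ref{calculus}, each tangential composition has the same principal symbol as before, and contributes a term to $G_0$ and a remainder of order $-1$. Finally, $T_J$ is invertible on any given $H^l$ for large $\lambda$, since $T_JT_{1/J}-I$ and $T_{1/J}T_J-I$ have order $-1$.
\end{proof}

\subsection{The basic $L^2$ a priori estimate}
Let $\Vn=(q^+,w^+,q^-,w^-)|_{x_2=0}$. The boundary conditions of the problem and of its dual will lead to the symbols
\[
B_1=\begin{pmatrix}\Lambda&0&-\Lambda&0\\0&X_-&0&X_+\end{pmatrix},\qquad
B_2=\begin{pmatrix}0&\Lambda&0&\Lambda\\X_+&0&-X_-&0\end{pmatrix}.
\]

\begin{theorem}\label{basic}
Assume \eqref{super}, and let $\varepsilon_0$ be small, depending only on $T$ and the background. Let $L$ be a model operator and let $B\in\{B_1,B_2\}$. For all large $\lambda$, and all $V\in L^2(H^2)$ with $F=LV\in L^2(H^1)$,
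\begin{equation}\label{L2}
\lambda^{1/2}\|V\|_0+|\Vn|_0\lesssim\lambda^{-3/2}\|F\|_1+\lambda^{-1}|T_B\Vn|_0.
\end{equation}
The constant and the threshold for $\lambda$ depend on $L$ only through the bounds in Definition \ref{defL}.
\end{theorem}

Under these hypotheses $A\p_2V\in L^2(H^1)$, which justifies the integrations in $x_2$ below. We begin with some algebra. Put
\[
b=J/N,\qquad \mu^2=NX^2/c^2+\eta^2,\qquad \hat\mu=\mu/\Lambda.
\]
For $\lambda>0$ we have $\mu^2\notin(-\infty,0]$. We choose $\Re\mu>0$ there, and extend $\mu$ continuously to $\lambda=0$. Note that
\begin{equation}\label{remu}
\Re\mu\,\Im\mu=\lambda N\Im X/c^2.
\end{equation}
Hence, near a point where $\mu$ is imaginary and nonzero, $\Im\mu$ has the sign of $\Im X$, and $\Re\mu/\lambda$ is smooth and positive. Let $K$ be the $2\times5$ symbol with rows
\[
K_1=(0,1,-a/N,0,0),\qquad K_2=\Lambda^{-1}(nX,0,-i\eta/N,0,0).
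\]
Then $KA$ sends $V$ to $(q,nXw/\Lambda)$, and direct multiplication gives
\begin{equation}\label{KG}
KG=-MKA,\qquad M=iab\eta I-b\Lambda\begin{pmatrix}0&1\\\hat\mu^2&0\end{pmatrix}.
\end{equation}
Thus $K$ extracts a wave equation from the system without dividing by $X$. For frozen coefficients its decaying solutions satisfy $nXw=\mu q$. Accordingly, on $x_2=0$ let $\mathbb M$ be the $4\times4$ symbol whose rows are
\[
(-\mu_+,n_+X_+,0,0),\qquad(0,0,-\mu_-,n_-X_-),
\]
followed by the rows of $B$. For either choice of $B$,
\begin{equation}\label{det}
\det\mathbb M=\pm\Lambda\Delta,\qquad \Delta=n_+X_+^2\mu_-+n_-X_-^2\mu_+.
\end{equation}
For $\eta\neq0$ put $\sigma=i\tau/\eta$. The next lemma is classical \cite{Miles,CM,MT}.

\begin{lemma}\label{roots}
On $\{\lambda\ge0,\ \zeta\ne0\}$, the function $\bar\Delta$ vanishes only where $\sigma$ takes one of three distinct real values. These lie in $(\bar v^-+\bar c^-,\bar v^+-\bar c^+)$. Near each of them $\bar\Delta/(i\eta)^3$ is a holomorphic function of $\sigma$, real for real $\sigma$, with a simple zero.
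\end{lemma}

\begin{proof}
We omit the bars. Since $n_\pm c_\pm^2=\gamma p$ on both sides,
\[
\Delta=\gamma p\,(\mu_++\mu_-)(\mu_+\mu_--\eta^2).
\]
This is nonzero for $\eta=0$. For $\eta\ne0$ put $k_\pm=\pm(v_\pm-\sigma)/c_\pm$. Then $\mu_\pm^2=\eta^2(1-k_\pm^2)$ and
\[
c_+k_++c_-k_-=v_+-v_->c_++c_-.
\]
If $\sigma$ is real and $|k_\pm|>1$, then $\mu_\pm=\pm i\eta\operatorname{sgn}(k_\pm)(k_\pm^2-1)^{1/2}$. This formula extends holomorphically to nearby $\sigma$.

If $\mu_++\mu_-=0$, then $\lambda=0$ and $|k_+|=|k_-|$. The displayed inequality forces $|k_\pm|>1$, and the formula for $\mu_\pm$ gives $k_+=k_-=(v_+-v_-)/(c_++c_-)$. This zero is simple, because $dk_+/d\sigma<0<dk_-/d\sigma$.

If $\mu_+\mu_-=\eta^2$, then $\sigma$ is a root of the quartic $(1-k_+^2)(1-k_-^2)-1$. Real roots are obtained by setting $k_+=1/\cos\vartheta$ and $k_-=1/\sin\vartheta$, where
\[
c_+/\cos\vartheta+c_-/\sin\vartheta=v_+-v_-.
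\]
On the first quadrant the left side has minimum $(c_+^{2/3}+c_-^{2/3})^{3/2}$ and tends to $+\infty$ at both ends, so there are two solutions. On each of the second and fourth quadrants it takes all real values. The quartic therefore has four simple real roots. For the last two, $\mu_+\mu_-=-\eta^2$. For the first two, $k_\pm>1$ and $\mu_+\mu_-=\eta^2$. One of these could coincide with the zero of $\mu_++\mu_-$ only if $k_\pm=\sqrt2$, which \eqref{super} excludes.
\end{proof}

The first trace inequality holds at all frequencies, with a small error.

\begin{lemma}\label{rough}
Let $0<\epsilon<1$. If $\varepsilon_0$ is small and $\lambda$ is large, depending on $\epsilon$, then on each side, at $x_2=0$,
\[
|\bar n\bar Xw-\bar\mu q|_{-1}^2\le C\epsilon|\Vn|_0^2+C_\epsilon\lambda^{-1}\big(\|V\|_0^2+\|F\|_0^2\big),
\]
where $C$ depends only on the background.
\end{lemma}

\begin{proof}
Let $Z=T_KAV=(q,r)$, so that $r=T_{nX/\Lambda}w$. By \eqref{KG} and Lemma \ref{calculus},
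\begin{equation}\label{Z}
|\p_2Z-T_MZ|_0\lesssim|V|_0+|F|_0.
\end{equation}
For a Hermitian form $Q$ on $\mathbb C^2$, let $Q'$ be its derivative along $q'=-r$, $r'=-\hat\mu^2q$. If $Q$ has matrix $\Sigma$, then $b\Lambda Q'$ has matrix $2\Re(\Sigma M)$. Near each point of the hemisphere $\{\Lambda=1,\lambda\ge0\}$ we construct a form $Q$, smooth in $\zeta$ and in the coefficients and homogeneous of degree $0$, such that:
\begin{itemize}
\item[(a)] for the background coefficients, $Q\ge|r-\hat\mu q|^2-C\epsilon(|q|^2+|r|^2)$;
\item[(b)] for nearby coefficients, $\Lambda Q'$ is $\lambda$ or $\Lambda$ times a smooth positive definite form.
\end{itemize}
If $\bar\mu\ne0$ at the point, take $Q=|r-\hat\mu q|^2-\epsilon|r+\hat\mu q|^2$. Then
\[
Q'=2\Re\hat\mu\,\big(|r-\hat\mu q|^2+\epsilon|r+\hat\mu q|^2\big),
\]
and (b) follows, using \eqref{remu} when $\Re\bar\mu=0$. If $\bar\mu=0$ at the point, write $\hat\mu^2=\varkappa+i\hat\lambda e$, with $\hat\lambda=\lambda/\Lambda$ and $e=2N\Im X/(c^2\Lambda)$. At the point we have $\varkappa=\hat\lambda=0$ and $e\ne0$. Take
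\[
Q=|r|^2-\varkappa|q|^2-2\epsilon^{-1}\hat\lambda\Re(q^*r)-2\epsilon e\Im(q^*r).
\]
Then
\[
Q'=2\hat\lambda\big(\epsilon^{-1}|r|^2+\epsilon e^2|q|^2+e\Im(qr^*)+\epsilon^{-1}\varkappa|q|^2\big).
\]
The bracket is positive definite at the point, so (a) and (b) hold near it by continuity.

Glue finitely many of these forms with a partition of unity $\sum\chi_j(\zeta)^2=1$, and let $\Sigma$ be the matrix of the result. By (b), Lemma \ref{positive}(i) and \eqref{Z},
\[
\p_2\Re(T_\Sigma Z,Z)\ge C_\epsilon^{-1}\lambda|Z|_0^2-C_\epsilon|Z|_0(|V|_0+|F|_0).
\]
Integration in $x_2$ gives $\Re(T_\Sigma Z,Z)|_{x_2=0}\le C_\epsilon\lambda^{-1}(\|V\|_0^2+\|F\|_0^2)$. On $L^2$, the operators $T_\Sigma$ and $T_{nX/\Lambda}$ differ from their background values by at most $C_\epsilon\varepsilon_0$ in norm. The lemma follows from (a) and Plancherel's theorem.
\end{proof}

Near the three roots we need an error that is smaller by one derivative. Fix a root $\bar\sigma$, and let $\mathcal O=\{\zeta:|\sigma-\bar\sigma|\le4\varrho\}$. Choose $\varrho>0$ small, depending only on the background, and then $\varepsilon_0$ small. By Lemma \ref{roots} and \eqref{remu}, $\mu$ and $\Re\mu/\lambda$ are smooth on $\mathcal O$ for both sides, and
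\begin{equation}\label{hyp}
|X|,\ |\mu|\gtrsim\Lambda,\qquad \Re\mu/\lambda\gtrsim1,\qquad \p_{\xi_0}\Im\mu\gtrsim1.
\end{equation}
For the perturbed coefficients, $\Delta/(i\eta)^3$ is still holomorphic in $\sigma$ and real for real $\sigma$. Its simple zero therefore stays real and depends smoothly on the coefficients. Thus on $\mathcal O$
\begin{equation}\label{factor}
\Delta=(\tau+i\sigma_0(y)\eta)\,\Delta_0,\qquad \sigma_0(y)\in\R,\qquad |\Delta_0|\gtrsim\Lambda^2,
\end{equation}
where $\Delta_0$ is a symbol of order $2$. Let $h(x)=e^{-1/x}$ for $x>0$ and $h(x)=0$ otherwise. Define
\[
\chi(t,\zeta)=h\big(\theta(t)-|\sigma-\bar\sigma|^2\big),\qquad \theta(t)=\varrho^2(3-\arctan t).
\]
This symbol has order $0$ and is supported in $|\sigma-\bar\sigma|\le\frac52\varrho$. It is bounded below on $|\sigma-\bar\sigma|\le\varrho$. Fix also $\chi_1(\zeta)\in[0,1]$, of degree $0$, supported in $\mathcal O$ and equal to $1$ on $|\sigma-\bar\sigma|\le3\varrho$.

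\begin{lemma}\label{fine}
If $\varepsilon_0$ is small and $\lambda$ is large, then on each side, at $x_2=0$,
\[
|T_{\chi nX}w-T_{\chi\mu}q|_0\lesssim|\Vn|_0+\lambda^{1/2}\|V\|_0+\lambda^{-1/2}\|F\|_1.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar equation.} On $\mathcal O$ put
\[
\ell=K_2-\hat\mu K_1,\qquad \tilde\ell=K_2+\hat\mu K_1,\qquad \nu=b(\mu+ia\eta),\qquad P=G+\nu A.
\]
By \eqref{KG}, $\ell P=0$ and $\tilde\ell P=2b\mu\,\tilde\ell A$. The rows $\ell A$ and $\tilde\ell A$ span the first two coordinate rows, since $\mu X\ne0$. The lower right $3\times3$ block of $P$ is invertible, since $X\ne0$. Hence $\ell A$, $\tilde\ell P$ and the last three rows of $P$ form a basis. We can therefore write the row
\[
\rho=\p_2\ell\,A+i\p_\xi\nu\cdot\p_y\ell\,A+i\p_\xi\ell\cdot\p_yG-\ell G_0
\]
as $\rho=k\,\ell A+\ell'P$, where $k$ is a scalar symbol of order $0$, and $\ell'$ and $\p_2\ell'$ have order $-1$.

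To obtain global symbols, multiply $k$ and $\ell'$ by $\chi_1$, and replace $\mu$ by $\chi_1\mu+(1-\chi_1)\lambda$ in $\ell$ and $\nu$. Then $\nu=\lambda\nu_0+i\nu_1$, with real symbols $\nu_0\gtrsim1$ of order $0$ and $\nu_1$ of order $1$. Let $\Theta=T_{\ell+\ell'}AV$. By Lemma \ref{calculus},
\[
(\p_2-T_{\nu+k})\Theta=T_{\ell+\ell'}F+T_{-\ell P+\rho-k\ell A-\ell'P}V+R'V,
\]
where $R'$ is bounded from $H^0$ to $H^1$. The middle symbol belongs to $\Gamma^1_2$ and vanishes near the support of $\chi$. Its operator, composed with $T_{\chi\Lambda}$, thus has order $0$. Consequently
\begin{equation}\label{scalar}
|T_{\chi\Lambda}(\p_2-T_{\nu+k})\Theta|_0\lesssim|V|_0+|F|_1.
\end{equation}

\emph{Step 2: the commutator.} Let $\Theta_1=T_{\chi\Lambda}\Theta$ and $\{\mathsf a,\mathsf b\}=\p_\xi\mathsf a\cdot\p_y\mathsf b-\p_y\mathsf a\cdot\p_\xi\mathsf b$. Up to an operator of order $0$, the commutator $[T_{\chi\Lambda},T_{\nu+k}]$ has symbol
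\[
\Lambda\{\chi,\nu_1\}+\chi\{\Lambda,\nu_1\}-i\lambda\{\chi\Lambda,\nu_0\}.
\]
The second term is $\chi\Lambda$ times a symbol of order $0$. The third is $\lambda$ times a symbol of order $0$. So \eqref{scalar} gives
\begin{equation}\label{Theta}
|\p_2\Theta_1-T_\nu\Theta_1-T_{\Lambda\{\chi,\nu_1\}}\Theta|_0\lesssim|\Theta_1|_0+\lambda|V|_0+|F|_1.
\end{equation}
Now
\[
\{\chi,\nu_1\}=\frac{h'(\theta-|\sigma-\bar\sigma|^2)}{1+t^2}
\Big(\varrho^2\p_{\xi_0}\nu_1-(1+t^2)\,\p_\xi|\sigma-\bar\sigma|^2\cdot\p_y\nu_1\Big).
\]
Here $\p_y\nu_1$ is $O(\varepsilon_0\Lambda)$ and vanishes for $|t|\ge T+2$. By \eqref{hyp}, the bracket has a positive lower bound near the support of $\chi$ if $\varepsilon_0$ is small. Since $\sqrt{hh'}$ is smooth, $\chi\{\chi,\nu_1\}$ is the square of a real symbol in $\Gamma^0_2$. Lemma \ref{positive} therefore yields
\[
\Re(T_{\Lambda\{\chi,\nu_1\}}\Theta,\Theta_1)\ge-C|V|_0^2,\qquad
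\Re(T_\nu\Theta_1,\Theta_1)\gtrsim\lambda|\Theta_1|_0^2.
\]
With \eqref{Theta} we obtain $\p_2|\Theta_1|_0^2\ge-C(\lambda|V|_0^2+\lambda^{-1}|F|_1^2)$ for large $\lambda$. Integrate in $x_2$. The lemma follows, because $\Theta_1$ differs from $T_{\chi nX}w-T_{\chi\mu}q$ by an operator of order $0$ applied to $(q,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basic}]
Put
\[
\mathcal E=\lambda^{-1}\big(|\Vn|_0+|T_B\Vn|_0\big)+\lambda^{-1/2}\|V\|_0+\lambda^{-3/2}\|F\|_1.
\]
For each root, Lemma \ref{fine} gives $|T_{\chi\mathbb M}\Vn|_0\lesssim\lambda\mathcal E$. Apply the operator with symbol $\chi_1(\Lambda\Delta_0)^{-1}\operatorname{adj}\mathbb M$, which has order $0$. By \eqref{det}, \eqref{factor} and Lemma \ref{positive}(i),
\[
\lambda|T_\chi\Vn|_0\lesssim|T_{\tau+i\sigma_0\eta}T_\chi\Vn|_0\lesssim\lambda\mathcal E.
\]
Let $\chi_0(\zeta)$ be a cutoff of degree $0$, supported in $|\sigma-\bar\sigma|\le\varrho$ and equal to $1$ on $|\sigma-\bar\sigma|\le\varrho/2$. Applying $T_{\chi_0/\chi}$, we find $|\chi_0\Vn|_0\lesssim\mathcal E$.

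Outside the three sets $|\sigma-\bar\sigma|<\varrho/2$, the continuous matrix $\bar{\mathbb M}/\Lambda$ has a bounded inverse. By Plancherel's theorem and Lemma \ref{rough},
\[
|\Vn|_0\le C|\bar{\mathbb M}\Vn|_{-1}+C'\mathcal E\le C(\sqrt\epsilon+\varepsilon_0)|\Vn|_0+C_\epsilon\mathcal E,
\]
where $C$ depends only on the background. Choosing $\epsilon$ and then $\varepsilon_0$ small gives $|\Vn|_0\lesssim\mathcal E$.

Finally, $\Re G$ is $\lambda$ times a positive definite matrix. Pairing $LV=F$ with $V$ and using Lemma \ref{positive}(i), we get
\[
\lambda\|V\|_0^2\lesssim|\Vn|_0^2+\lambda^{-1}\|F\|_0^2.
\]
Since $\|F\|_0\le\lambda^{-1}\|F\|_1$, the last two estimates imply \eqref{L2} for large $\lambda$.
\end{proof}

\subsection{Well-posedness of the linearized equations}
From now on $z$ satisfies \eqref{H} with a fixed small $\varepsilon_0$. For $Y$, the conditions \eqref{BC} mean that $Y_p^+=Y_p^-$ and $Y_\Phi^\pm=\pm\phi$ on $x_2=0$, for some function $\phi$.

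\begin{lemma}\label{apriori}
Let $Y\in C^1(\overline\Omega)\cap L^2(H^2)$ satisfy \eqref{BC} with $\phi\in H^2$, and let $f=\mathbb L_zY$. For all $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $z$ and $Y$,
\begin{equation}\label{Yest}
\lambda^{1/2}\|Y\|_0+|\phi|_1\lesssim\lambda^{-3/2}\|f\|_1+\lambda^{-1}\big|f_5|_{x_2=0}\big|_1.
\end{equation}
The same holds for $f=\mathbb T_zY$ if $Y\in H^1(\R_+;H^2)$. It also holds for $\mathbb L_0$ with $\p_t$ replaced by $\p_t-\epsilon/(\epsilon+e^t)$, uniformly in $\epsilon>0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{reduce}. In the last case the modification only adds uniformly bounded smooth terms to $G_0$ and $\cD$. In all cases $\cD-T_X$ is bounded on $H^0$ and on $H^1$. With $g=f_5|_{x_2=0}$, the boundary conditions and \eqref{fifth} give
\begin{equation}\label{bcV}
w^\pm=\pm\cD_\pm\phi-g^\pm,\qquad q^\pm=\pi\pm T_{e_2^\pm}\phi\qquad(x_2=0).
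\end{equation}
Here $\pi$ is the common trace of $Y_p^\pm$, and $T_{e_2}$ is to be read as $e_2$ in the case of $\mathbb L_z$.

Since $\bar v^+\ne\bar v^-$, we have $|\bar X_+|+|\bar X_-|\gtrsim\Lambda$. Hence $|\phi|_1\lesssim|\Vn|_0+|g|_0$ for small $\varepsilon_0$ and large $\lambda$. The operator $T_{X_-}\cD_+-T_{X_+}\cD_-$ is bounded from $H^1$ to $H^0$, so $|T_{B_1}\Vn|_0\lesssim|\phi|_1+|g|_1$. Insert these two bounds in \eqref{L2} and absorb $\lambda^{-1}|\Vn|_0$.
\end{proof}

Let $\cX^s$ be the space with norm
\[
\|Y\|_{\cX^s}=\sum_{j=0}^3\big\|\,|\p_2^jY(\cdot,x_2)|_{s-2j}\big\|_{L^2\cap L^\infty(\R_+)}.
\]
Define $\cY^s$ in the same way, except that the term $j=3$ is omitted for the first two components.

\begin{theorem}\label{solve}
Let $s\ge7$ be an integer, and let $\lambda$ be large, depending on $s$. For each $f\in\cY^{s+3}$ there is a unique $Y\in\cX^s$ satisfying \eqref{BC} and $\mathbb T_zY=f$. Moreover $\|Y\|_{\cX^s}\le C\|f\|_{\cY^{s+3}}$, uniformly in $z$.
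\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{apriori}.

\emph{Step 1: tangential regularity.} We argue by duality, as in \cite{C05}. Let $F=\mathcal Mf$, $g=f_5|_{x_2=0}$ and $l=s+2$. We look for $(V,\phi,\pi)$ satisfying $LV=F$ and \eqref{bcV}. By Green's formula, the weak form of this problem is
\begin{equation}\label{weak}
\langle F,\tilde V\rangle-\sum_\pm(g^\pm,\tilde q^\pm)
=\langle V,L^*\tilde V\rangle-(\phi,\mathcal B_1\tilde V)-(\pi,\mathcal B_2\tilde V)
\end{equation}
for all Schwartz functions $\tilde V$ on $\overline\Omega$. The brackets denote the scalar products on $\Omega$ and on its boundary, and
\[
\mathcal B_1\tilde V=\sum_\pm\pm\big(\cD_\pm^*\tilde q^\pm+T^*_{e_2^\pm}\tilde w^\pm\big),\qquad
\mathcal B_2\tilde V=\tilde w^++\tilde w^-.
\]
The principal part of $L^*$ is $-A\p_2+T_{G^*}$, and $G^*(\lambda,\xi)=G(\lambda,-\xi)$. Change $y$ into $-y$ and $\tilde w$ into $-\tilde w$. By Lemma \ref{calculus}, $L^*$ becomes a model operator, with reflected coefficients, with $-a$ in place of $a$, and with $R$ of order $-1$. Conjugation by $\Lambda^{-l-1}$ changes only $G_0$ and $R$. The pair $(-\Lambda\mathcal B_2,\mathcal B_1)$ becomes $T_{B_2}$ plus an operator of order $0$, which is absorbed in \eqref{L2}. Hence
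\[
\|\tilde V\|_{-l-1}+|\tilde V^{nc}|_{-l-1}\lesssim
\|L^*\tilde V\|_{-l}+|\mathcal B_1\tilde V|_{-l-1}+|\mathcal B_2\tilde V|_{-l}.
\]
The Hahn--Banach theorem now gives $(V,\phi,\pi)\in L^2(H^l)\times H^{l+1}\times H^l$ satisfying \eqref{weak}, with norm at most $C(\|F\|_{l+1}+|g|_{l+1})\le C\|f\|_{\cY^{s+3}}$.

Interior test functions show that $LV=F$. Thus $\p_2(q,w)\in L^2(H^{s+1})$, so $(q,w)$ is bounded and continuous in $x_2$ with values in $H^{s+1}$. General test functions then give \eqref{bcV}. Define $Y$ by \eqref{good}; it solves $\mathbb T_zY=f$.

\emph{Step 2: three normal derivatives.} Write $\mathbb T_zY=f$ in the unknowns $(q,w)$ and $\Xi=(Y_v,Y_S,Y_\Phi)$, without any row operations:
\begin{equation}\label{split}
\p_2(w,q)=(f_1,f_2)+\mathcal P(q,w,\Xi),\qquad
\mathcal T\Xi=(f_3,f_4,f_5)+\mathcal P'(q,w).
\end{equation}
The operators $\mathcal P,\mathcal P',\mathcal T$ are tangential and have order $1$. The first is built from $z$ and $\p_2z^{tan}$, and the other two from $z^{tan}$ alone. By \eqref{H}, two $x_2$-derivatives of $\mathcal P$, and three of $\mathcal P'$ and $\mathcal T$, still have order $1$.

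The principal symbol of $\mathcal T$ is $X$ times a triangular matrix with diagonal $(nN,1,1)$. Multiplying by the inverse matrix and using Lemma \ref{positive}(i), we get $\lambda|\Xi|_k\lesssim|\mathcal T\Xi|_k$ for $|k|\le s+3$ and large $\lambda$. The same holds for $\mathcal T^*$. So, for each $x_2$, $\mathcal T$ has an inverse that is uniformly bounded on $H^k$ for $0\le k\le s+2$. By the resolvent identity, $\p_2\mathcal T^{-1}=-\mathcal T^{-1}(\p_2\mathcal T)\mathcal T^{-1}$. Using the two equations \eqref{split} alternately, we find for $j=0,1,2,3$ and almost every $x_2$ that
\[
|\p_2^j(q,w)|_{s+1-2j}+|\p_2^j\Xi|_{s-2j}\lesssim
|(q,w)|_{s+1}+\sum_{i<j}|\p_2^i(f_1,f_2)|_{s-2i}+\sum_{i\le j}|\p_2^i(f_3,f_4,f_5)|_{s-2i}.
\]
The right side is bounded in $L^2\cap L^\infty(\R_+)$ by $C\|f\|_{\cY^{s+3}}$. Recovering $Y_p$ and $Y_u$ from \eqref{good} involves only $z^{tan}$, so the bound for $Y$ follows.

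Finally, \eqref{fifth} and \eqref{bcV} give $\cD_\pm(\psi^\pm|_{x_2=0}\mp\phi)=0$. The operators $\cD_\pm$ are injective for the same reason as $\mathcal T$. Hence $Y_\Phi^\pm=\pm\phi$ and $Y_p^\pm=\pi$ on $x_2=0$, which is \eqref{BC}.
\end{proof}

\section{Compatibility Conditions for the Initial Data}\label{compat}

The equations \eqref{P1} can be solved for $\p_t(U,\Phi)$. By differentiation they determine the formal time derivatives of a solution at $t=0$ in terms of the data.

\begin{Definition}
The data are \emph{compatible up to order $k$} if, in the original variables, the formal time derivatives of $\Phi^+-\Phi^-$ and of $m^++n^+-m^--n^-$ of orders $0,\dots,k-1$ vanish on $\{t=x_2=0\}$.
\end{Definition}

These conditions follow from those of \cite[Definition 4.1]{HWY}, by taking $j=0$ there. The other conditions of that definition are not needed.

\begin{lemma}\label{approx}
Let the data be as in Theorem \ref{thm}, with $\delta$ small. There is $W^a$ that satisfies \eqref{BC}, takes the initial data at $t=0$, and equals $\bar W$ for $t\le-1$, such that $f^a=\mathbf 1_{\{t<0\}}\cF(W^a)$ satisfies
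\[
\|\dot W^a\|_{H^{\alpha+7}(\Omega)}+\|f^a\|_{H^{\alpha+6}(\Omega)}\le C\delta.
\]
\end{lemma}

\begin{proof}
Put $k=\alpha+7$. By the product rule in Sobolev spaces, the formal derivative $\p_t^j\dot W|_{t=0}$ is $O(\delta)$ in $H^{k-j}(\R^2_+)$ for $j\le k-1$. The inverse trace theorem gives a function of size $O(\delta)$ in $H^{k+1/2}(\Omega)$ with these traces, and we may take it supported in $|t|<1$.

For this function, $g=(\dot p^+-\dot p^-,\dot\Phi^++\dot\Phi^-)|_{x_2=0}$ is $O(\delta)$ in $H^k(\R^2)$. By compatibility, $\p_t^jg|_{t=0}=0$ for $j\le k-1$. Subtract $e^{-x_2}g$ from $(\dot p^+,\dot\Phi^+)$, and call the result $\dot W^a$. Then $\cF(W^a)$ is $O(\delta)$ in $H^{k-1}(\Omega)$, and its time derivatives of order at most $k-2$ vanish at $t=0$. So it stays in $H^{k-1}(\Omega)$ when multiplied by $\mathbf 1_{\{t<0\}}$.
\end{proof}

It now suffices to solve $\cF(W)=f^a$ for $t<T$ and to show that $W=W^a$ for $t\le0$.

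\section{Fixed Point Argument}\label{fixed}

Paraproducts are not local in time. We therefore work on the whole time axis and switch off the nonlinearity for large $|t|$. Choose $\kappa\in C_c^\infty(-2,T+2)$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-1,T]$, and put
\[
\cG_\kappa(t,z)=\int_0^1\cG'(\vartheta\kappa(t)z)z\,d\vartheta.
\]
This equals $\kappa^{-1}\cG(\kappa z)$ where $\kappa>0$ and $\cG'(0)z$ where $\kappa=0$. In particular $\p_z\cG_\kappa=\cG'(\kappa z)$. We consider
\begin{equation}\label{trunc}
\cG_\kappa(t,\dot W,\nabla\dot W)=f^a\quad\text{with the boundary conditions \eqref{BC}}.
\end{equation}
Let $s=\alpha+2\ge17$, and fix $\lambda=\lambda_1\ge\lambda_0$ so that Theorem \ref{solve} applies. In this section constants may depend on $\lambda_1$.

\begin{theorem}\label{fix}
For small $\delta$, problem \eqref{trunc} has a solution $\dot W=e^{\lambda_1t}Y$ on $\Omega$ with $\|Y\|_{\cX^s}\le C\delta$. The function $z=\kappa(\dot W,\nabla\dot W)$ satisfies \eqref{H}.
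\end{theorem}

\begin{proof}
Write $e^{-\lambda t}\cG_\kappa(t,e^{\lambda t}\mathsf z)=\cG'(0)\mathsf z+H(t,\mathsf z)$. The function $H$ is smooth for small $\mathsf z$, compactly supported in $t$, and $O(|\mathsf z|^2)$. Put
\[
z[Y]=\kappa e^{\lambda t}j_\lambda Y,\qquad
\mathcal R_H(\mathsf z)=H(t,\mathsf z)-T_{\p_{\mathsf z}H(t,\mathsf z)}\mathsf z.
\]
Then the equation in \eqref{trunc} reads
\begin{equation}\label{paraeq}
\mathbb T_{z[Y]}Y=e^{-\lambda t}f^a-\mathcal R_H(j_\lambda Y).
\end{equation}
If $Y$ is small in $\cX^s$, then $z[Y]$ satisfies \eqref{H}, since $H^{s-7}(\R^2)\subset W^{4,\infty}$. We claim that, for such $Y$,
\begin{equation}\label{quad}
\|\mathcal R_H(j_\lambda Y)\|_{\cY^{s+3}}\le C\|Y\|_{\cX^s}^2.
\end{equation}

Indeed, $\p_2\mathcal R_H(\mathsf z)=\mathcal R_{H_1}(\mathsf z,\p_2\mathsf z)$, where $H_1(t,\mathsf z,\mathsf z_1)=\p_{\mathsf z}H(t,\mathsf z)\mathsf z_1$ again vanishes to second order. By iteration, $\p_2^j\mathcal R_H(\mathsf z)$ is a remainder of the same kind in the arguments $(\mathsf z,\dots,\p_2^j\mathsf z)$. For the first two components we need $j\le2$, and the arguments lie in $H^{s-2j-2}$. For the last three we need $j\le3$. These depend only on $\mathsf z^{tan}$, so their arguments lie in $H^{s-2j-1}$. All these indices are at least $7$. Lemma \ref{para}(ii) gains five derivatives at each fixed $x_2$, and so gives a quadratic bound in $H^{s+3-2j}$. Taking norms in $x_2$ proves \eqref{quad}.

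By Lemma \ref{approx}, $\|e^{-\lambda t}f^a\|_{\cY^{s+3}}\le C\|f^a\|_{H^{s+4}(\Omega)}\le C\delta$. Let $\mathcal K$ be the set of real $Y\in\cX^s$ that satisfy \eqref{BC} and $\|Y\|_{\cX^s}\le C_1\delta$. For $Y\in\mathcal K$, use Theorem \ref{solve} to define $\tilde Y$ by \eqref{BC} and
\begin{equation}\label{map}
\mathbb T_{z[Y]}\tilde Y=e^{-\lambda t}f^a-\mathcal R_H(j_\lambda Y).
\end{equation}
It is real by uniqueness, and $\|\tilde Y\|_{\cX^s}\le C(\delta+C_1^2\delta^2)$. With $C_1=2C$ and $\delta$ small, $Y\mapsto\tilde Y$ maps $\mathcal K$ into itself.

The convex set $\mathcal K$ is bounded in $W^{3,\infty}(\Omega)$. By the Arzel\`a--Ascoli theorem and weak lower semicontinuity of the norm, it is compact in $C^2_{loc}(\overline\Omega)$. Lemma \ref{para}(iii) allows us to pass to the limit in \eqref{map} in this topology. By the uniqueness in Theorem \ref{solve}, the map has a closed graph, so it is continuous. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{paraeq}.
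\end{proof}

\section{Proof of the Main Result}\label{main}

Let $W$ and $z$ be given by Theorem \ref{fix}. We first recover causality by letting $\lambda\to\infty$ in Lemma \ref{apriori}, and then recover the missing normal derivatives.

\subsection{Vanishing in the past}

\begin{lemma}\label{past}
We have $\dot W=0$ for $t<-4$.
\end{lemma}

\begin{proof}
For $t\le-2$, problem \eqref{trunc} is linear and homogeneous, with constant coefficients. Multiply $\dot W$ by a smooth function of $t$ equal to $1$ for $t\le-3$ and to $0$ for $t\ge-2$. Then convolve in $y$ with a mollifier supported in the unit disc. The result $Z$ satisfies \eqref{BC}, and $g=\cG'(0)(Z,\nabla Z)$ is supported in $-4\le t\le-1$. All tangential derivatives of $g$ belong to $H^1(\Omega)$.

Call $\lambda$ \emph{good} if, for all $\beta$, both $e^{-\lambda t}\p_y^\beta Z$ and the trace of its last component are square integrable. The value $\lambda_1$ is good. Suppose that $\lambda\ge\lambda_1$ is good. Apply the last case of Lemma \ref{apriori}, with parameter $\lambda+1$, to
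\[
Y=(\epsilon+e^t)^{-1}e^{-\lambda t}\p_y^\beta Z,\qquad\text{for which}\qquad
f=(\epsilon+e^t)^{-1}e^{-\lambda t}\p_y^\beta g.
\]
The right side of \eqref{Yest} stays bounded as $\epsilon\to0$, so $\lambda+1$ is good. Thus \eqref{Yest} applies to $e^{-\lambda t}Z$ for arbitrarily large $\lambda$, and gives $\|e^{-\lambda t}Z\|_0\le Ce^{4\lambda}$. Hence $Z=0$ for $t<-4$. It remains to let the mollifier tend to the Dirac mass.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Let $t_0\le T$, and let $W'$ solve \eqref{trunc} on $\Omega_{t_0}$. Assume that $\dot W'\in H^3\cap W^{3,\infty}(\Omega_{t_0})$ vanishes for $t<-4$, and that $(p',S')$ stays in a compact subset of $(0,\infty)^2$. Then $W'=W$ on $\Omega_{t_0}$.
\end{lemma}

\begin{proof}
Let $Z=W'-W$. By Taylor's formula, $Q=\cG'(z)(Z,\nabla Z)$ is a quadratic form in $(Z,\nabla Z)$ with bounded Lipschitz coefficients. Its fifth component is $-\kappa Z_v\p_1Z_\Phi$. Hence
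\[
\mathsf q:=\sum_{|\beta|\le1}|\p_y^\beta(Q,\p_2Q_5)|\le C\sum_{i+j\le3}|\nabla^iZ|\,|\nabla^jZ|.
\]
The Gagliardo--Nirenberg and H\"older inequalities bound each product in $L^2(\Omega_t)$ by $C\|Z\|_{L^2(\Omega_t)}\|Z\|_{W^{3,\infty}(\Omega_t)}$. The constant is independent of $t$, because these domains are translates of each other. So $\int_{\Omega_t}\mathsf q^2\le C\int_{\Omega_t}|Z|^2$ for all $t\le t_0$.

Fix $t_1<t_0$. The weight $e^{-2\lambda t}\mathbf 1_{\{t<t_1\}}$ is nonincreasing, so it is a positive superposition of indicator functions of half-lines $(-\infty,t)$ with $t\le t_1$. Therefore, uniformly in $\lambda$,
\[
\|e^{-\lambda t}\mathsf q\|_{L^2(\Omega_{t_1})}\le C\|e^{-\lambda t}Z\|_{L^2(\Omega_{t_1})}.
\]
Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le t_1$ and to $0$ for $t\ge(t_0+t_1)/2$. Apply \eqref{Yest} for $\mathbb L_z$ to $Y=e^{-\lambda t}\vartheta Z$. Bound the trace on its right side by $\|f_5\|_1+\|\p_2f_5\|_1$. The part $t\ge t_1$ contributes $O(e^{-\lambda t_1})$, and we obtain
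\[
\lambda^{1/2}\|e^{-\lambda t}Z\|_{L^2(\Omega_{t_1})}\le C\|e^{-\lambda t}Z\|_{L^2(\Omega_{t_1})}+Ce^{-\lambda t_1}.
\]
Letting $\lambda\to\infty$ shows that $Z=0$ for $t<t_1$.
\end{proof}

The function $W^a$ solves \eqref{trunc} on $\Omega_0$. By Lemma \ref{unique}, $W=W^a$ for $t\le0$, so $W$ takes the prescribed initial data. For $0\le t\le T$ we have $\kappa=1$ and $f^a=0$, so $\cF(W)=0$ there. Since $\dot W=O(\delta)$ in $W^{3,\infty}(\Omega_T)$, we also have $m,n>0$ and $J\ge1/2$.

\subsection{Normal derivatives}

\begin{lemma}\label{normal}
We have $\dot W\in H^\alpha((0,T)\times\R^2_+)$.
\end{lemma}

\begin{proof}
Let $\varpi=J\p_1u-\p_2v-a\p_2u$, which is $J$ times the vorticity. Differentiate the last two equations of \eqref{F} in $x_2$, and take the curl of $D\mathbf u+n^{-1}\nabla^\Phi p=0$. This gives
\[
DJ=-e_1J,\qquad D\p_2S=-\p_1S\,\p_2v,\qquad
D\varpi+\varpi\,\p_1v=\frac{n_S}{n^2}(\p_1S\,\p_2p-\p_2S\,\p_1p),
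\]
where $n_S$ is the partial derivative of $n(p,S)$. Moreover,
\[
\p_2p=-e_2J,\qquad \p_2u-a\p_2v=-e_1J,\qquad \p_2v+a\p_2u=J\p_1u-\varpi.
\]
Hence $\Xi=(J,\p_2S,\varpi)$ satisfies
\begin{equation}\label{transport}
D\Xi=\mathcal A\,\Xi,\qquad \p_2W=\mathcal A'\,\Xi,
\end{equation}
where the matrices $\mathcal A$ and $\mathcal A'$ are smooth functions of $(\dot W,\p_y\dot W)$, and $\mathcal A(0)=0$.

In this proof $H^k$ stands for $H^k((0,T)\times\R)$. Let $\mathcal Z^l_j$ be the space of $g$ such that $\p_2^ig\in L^2(H^{l-i})$ for $i\le j$. For such $g$ we also have $\p_2^ig\in L^\infty(H^{l-i-1})$ when $i<j$. We use the two-dimensional product rule
\begin{equation}\label{prod}
H^{k_1}\cdot H^{k_2}\subset H^k\qquad\text{if }k_1,k_2\ge k\ge0\text{ and }k_1+k_2\ge k+2.
\end{equation}
Together with the chain rule, it shows that $\mathcal Z^l_j$, for $1\le j\le l$ and $l\ge3$, is stable under products and under smooth functions vanishing at $0$.

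Theorem \ref{fix} gives $\dot W\in\mathcal Z^\alpha_2$. Suppose that $\dot W\in\mathcal Z^\alpha_j$ with $2\le j<\alpha$, and put $k=\alpha-1-j$. Then $\mathcal A$ and $\mathcal A'-\mathcal A'(0)$ belong to $\mathcal Z^{\alpha-1}_j$, and $\dot\Xi\in\mathcal Z^{\alpha-1}_{j-1}$. By \eqref{transport},
\[
(D-\mathcal A)\p_2^j\Xi=\sum_{i=1}^j\binom ji
\big(\p_2^i\mathcal A\,\p_2^{j-i}\Xi-\p_2^iv\,\p_1\p_2^{j-i}\Xi\big).
\]
The right side lies in $L^2(H^k)$ by \eqref{prod}. For $i<j$, take the first factor of each product in $L^\infty_{x_2}$. For $i=j$, use $\dot\Xi\in L^\infty(H^{\alpha-2})$ and $k\le\alpha-3$. The initial value of $\p_2^j\Xi$ lies in $H^k(\R^2_+)$.

Since $\dot W\in L^\infty(H^{\alpha+2})$, the coefficients $v$ and $\mathcal A$ are bounded in $W^{k+1,\infty}$, uniformly in $x_2$. At each $x_2$ we therefore have the elementary transport estimate
\[
\|g\|_{H^k}\le C\big(\|g|_{t=0}\|_{H^k(\R)}+\|(D-\mathcal A)g\|_{H^k}\big).
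\]
Applied to the difference quotients of $\p_2^{j-1}\Xi$ in $x_2$, it gives $\p_2^j\Xi\in L^2(H^k)$. By \eqref{transport}, $\p_2\dot W\in\mathcal Z^{\alpha-1}_j$, so $\dot W\in\mathcal Z^\alpha_{j+1}$. The induction ends at $\mathcal Z^\alpha_\alpha=H^\alpha((0,T)\times\R^2_+)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm} and \ref{thmHWY}]
In the original variables, $W$ gives a solution of \eqref{P1}--\eqref{P3}. Lemma \ref{normal} gives $(\dot U,\dot\Phi)\in H^\alpha$. The front $\varphi=\Phi^+|_{x_2=0}$ belongs to $H^{\alpha+2}$, because $\dot\Phi^+$ is bounded and weakly continuous in $x_2$ with values in that space.

Let $W'$ be any solution with the same data and with $\dot W'\in H^5((0,T)\times\R^2_+)$. Then $\dot W'$ is $C^3$ up to the boundary, has bounded derivatives up to order three, and tends to $0$ at infinity. In particular $(p',S')$ stays in a compact subset of $(0,\infty)^2$. The derivatives of $W'$ of order at most three at $t=0$ are determined by the data, so they agree with those of $W^a$. Extend $W'$ by $W^a$ for $t<0$. Lemma \ref{unique} with $t_0=T$ gives $W'=W$. This proves Theorem \ref{thm}, and Theorem \ref{thmHWY} follows from \eqref{incl}.
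\end{proof}

\appendix
\section{Some Basic Estimates}\label{app}

A matrix symbol $\mathsf a(y,\zeta)$ belongs to $\Gamma^k_j$ if $|\p_y^\beta\p_\xi^{\beta'}\mathsf a|\le C_{\beta'}\Lambda^{k-|\beta'|}$ for $|\beta|\le j$, all $\beta'$, and all $\lambda\ge1$. Take a smooth function $\phi_0$ equal to $1$ on $[0,1.1]$ and to $0$ on $[1.9,\infty)$. Put
\[
S_j=\phi_0(2^{-j}|D_y|),\qquad P_j=\phi_0(2^{-j}\Lambda),\qquad \Pi_j=P_j-P_{j-1},\qquad
T_{\mathsf a}=\sum_{j\ge0}(S_{j-3}\mathsf a)(y,\lambda,D_y)\,\Pi_j,
\]
where $D_y=-i\p_y$ and $S_{j-3}$ acts on the variable $y$ of $\mathsf a$. If $\mathsf a$ does not depend on $y$, then $T_{\mathsf a}$ is the Fourier multiplier $\mathsf a$. We quote Bony's calculus \cite{Bony} in its version with a parameter; see \cite{Metivier} and \cite[Appendix B]{CS04}.

\begin{lemma}\label{calculus}
Let $\mathsf a\in\Gamma^k_j$ and $\mathsf b\in\Gamma^{k'}_j$.
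\begin{itemize}
\item[(i)] If $j\ge0$, then $T_{\mathsf a}$ has order $k$.
\item[(ii)] If $j\ge1$, then $T_{\mathsf a}T_{\mathsf b}-T_{\mathsf{ab}}$ has order $k+k'-1$, and $T_{\mathsf a}^*-T_{\mathsf a^*}$ has order $k-1$.
\item[(iii)] If $j\ge2$, then $T_{\mathsf a}T_{\mathsf b}-T_{\mathsf{ab}-i\p_\xi\mathsf a\cdot\p_y\mathsf b}$ has order $k+k'-2$, and $T_{\mathsf a}^*-T_{\mathsf a^*-i\p_\xi\cdot\p_y\mathsf a^*}$ has order $k-2$.
\end{itemize}
Each operator norm is controlled by finitely many seminorms of the symbols.
\end{lemma}

The next two lemmas are standard, and we include their proofs.

\begin{lemma}\label{positive}
{\rm(i)} Let $\mathsf a\in\Gamma^1_1$ have Hermitian part $\Re\mathsf a=\sum\chi_j^2\omega_jH_j$, a finite sum. Assume that the $\chi_j(\zeta)$ are real symbols of order $0$ with $\sum\chi_j^2=1$, that $\omega_j\in\{\lambda,\Lambda\}$, and that $H_j$ is of class $\Gamma^0_1$ and uniformly positive definite near the support of $\chi_j$. Then $\Re(T_{\mathsf a}g,g)\gtrsim\lambda|g|_0^2$ for large $\lambda$.

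{\rm(ii)} If $\mathsf a,\mathsf b,\mathsf e\in\Gamma^1_2$ are real scalar symbols and $\mathsf{ab}=\mathsf e^2$, then $\Re(T_{\mathsf a}g,T_{\mathsf b}g)\ge-C|g|_0^2$.
\end{lemma}

\begin{proof}
(i) For small $c_0>0$, the symbols $E_j=\chi_j\omega_j^{1/2}(H_j-c_0)^{1/2}$ belong to $\Gamma^{1/2}_1$. Modulo order $0$ we have $\Re T_{\mathsf a}=c_0\sum\chi_j^2\omega_j+\sum T_{E_j}^*T_{E_j}$, and the right side is at least $c_0\lambda$.

(ii) By Lemma \ref{calculus}(iii), $T_{\mathsf b}^*T_{\mathsf a}-T_{\mathsf e}^*T_{\mathsf e}=T_{i\mathsf c}$ modulo order $0$, with $\mathsf c\in\Gamma^1_1$ real. The Hermitian part of $T_{i\mathsf c}$ has order $0$.
\end{proof}

\begin{lemma}\label{para}
{\rm(i)} If $\mathsf a\in W^{3,\infty}(\R^2)$, then $|\mathsf ag-T_{\mathsf a}g|_1\le C\|\mathsf a\|_{W^{3,\infty}}|g|_{-1}$, uniformly in $\lambda$.

{\rm(ii)} Fix $\lambda$ and $l\ge7$. Let $H(t,\mathsf z)$ be smooth for small $\mathsf z$, compactly supported in $t$, and $O(|\mathsf z|^2)$. If $|\mathsf z|_l$ is small, then $|H(t,\mathsf z)-T_{\p_{\mathsf z}H(t,\mathsf z)}\mathsf z|_{l+5}\le C|\mathsf z|_l^2$.

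{\rm(iii)} Fix $\lambda$. Let $\mathsf a_k\to\mathsf a$ and $g_k\to g$ locally uniformly on $\R^2$, with $\mathsf a_k$ bounded in $L^\infty$ and $g_k$ bounded in $W^{1,\infty}$. Then $T_{\mathsf a_k}g_k\to T_{\mathsf a}g$ pointwise.
\end{lemma}

\begin{proof}
(i) The difference is $\sum_j(\mathsf a-S_{j-3}\mathsf a)\Pi_jg$, and only terms with $2^j\gtrsim\lambda$ occur. The first factor is $O(2^{-3j})$ and its gradient is $O(2^{-2j})$. So the $j$th term is $O(2^{-j}|g|_{-1})$ in $H^1$.

(ii) This is Bony's paralinearization theorem \cite{Bony}, and we follow Meyer's proof \cite{Meyer}. Telescoping $H(t,P_j\mathsf z)$ writes the remainder as $\sum_jr_j\Pi_j\mathsf z$, where
\[
r_j=\int_0^1\p_{\mathsf z}H(t,P_{j-1}\mathsf z+\vartheta\Pi_j\mathsf z)\,d\vartheta-S_{j-3}\big(\p_{\mathsf z}H(t,\mathsf z)\big).
\]
Let $\mathsf m=\|\mathsf z\|_{W^{5,\infty}}\lesssim|\mathsf z|_l$, and recall that $\p_{\mathsf z}H(t,0)=0$. Both terms of $r_j$ are within $C\mathsf m2^{-5j}$ of $\p_{\mathsf z}H(t,\mathsf z)$. Both are $O(\mathsf m2^{(k-5)j})$ in $W^{k,\infty}$ for $k\ge5$. By interpolation, $r_j$ satisfies the latter bound for all $k\ge0$. Hence $|r_j\Pi_j\mathsf z|_k\lesssim\mathsf m2^{(k-5)j}|\Pi_j\mathsf z|_0$. Using $k=0$ for $i\le j$ and an integer $k\ge l+6$ for $i>j$, we get
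\[
|\Pi_i(r_j\Pi_j\mathsf z)|_{l+5}\lesssim\mathsf m\,2^{-|i-j|}|\Pi_j\mathsf z|_l.
\]
Young's inequality for sequences finishes the proof.

(iii) Each term $S_{j-3}\mathsf a_k\,\Pi_jg_k$ converges pointwise by dominated convergence, and is $O(2^{-j})$ uniformly in $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} T. Alazard and G. M\'etivier, Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves, \emph{Comm. Partial Differential Equations} 34 (2009), 1632--1704.

\bibitem{AS} T. Alazard and C. Shao, KAM via standard fixed point theorems, arXiv:2312.13971.

\bibitem{Alinhac} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.

\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 14 (1981), 209--246.

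\bibitem{CHW} R. M. Chen, J. Hu and D. Wang, Linear stability of compressible vortex sheets in two-dimensional elastodynamics, arXiv:1509.02611; Linear stability of compressible vortex sheets in 2D elastodynamics: variable coefficients, arXiv:1804.07850.

\bibitem{C05} J.-F. Coulombel, Well-posedness of hyperbolic initial boundary value problems, \emph{J. Math. Pures Appl.} 84 (2005), 786--818.

\bibitem{CM} J.-F. Coulombel and A. Morando, Stability of contact discontinuities for the nonisentropic Euler equations, \emph{Ann. Univ. Ferrara} 50 (2004), 79--90.

\bibitem{CS04} J.-F. Coulombel and P. Secchi, The stability of compressible vortex sheets in two space dimensions, \emph{Indiana Univ. Math. J.} 53 (2004), 941--1012.

\bibitem{CS08} J.-F. Coulombel and P. Secchi, Nonlinear compressible vortex sheets in two space dimensions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 85--139.

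\bibitem{CS09} J.-F. Coulombel and P. Secchi, Uniqueness of 2-D compressible vortex sheets, \emph{Commun. Pure Appl. Anal.} 8 (2009), 1439--1450.

\bibitem{FM} J. Francheteau and G. M\'etivier, \emph{Existence de chocs faibles pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Ast\'erisque 268 (2000).

\bibitem{H71} L. H\"ormander, On the existence and the regularity of solutions of linear pseudo-differential equations, \emph{Enseign. Math.} 17 (1971), 99--163.

\bibitem{H90} L. H\"ormander, The Nash--Moser theorem and paradifferential operators, in \emph{Analysis, et cetera}, Academic Press, 1990, 429--449.

\bibitem{HWY} F. Huang, D. Wang and D. Yuan, Nonlinear stability and existence of vortex sheets for inviscid liquid-gas two-phase flow, arXiv:1808.05905.

\bibitem{Kreiss} H.-O. Kreiss, Initial boundary value problems for hyperbolic systems, \emph{Comm. Pure Appl. Math.} 23 (1970), 277--298.

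\bibitem{Metivier} G. M\'etivier, Stability of multidimensional shocks, in \emph{Advances in the Theory of Shock Waves}, Birkh\"auser, 2001, 25--103.

\bibitem{Meyer} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, \emph{Rend. Circ. Mat. Palermo} (2), suppl. 1 (1981), 1--20.

\bibitem{Miles} J. W. Miles, On the disturbed motion of a plane vortex sheet, \emph{J. Fluid Mech.} 4 (1958), 538--552.

\bibitem{MST} A. Morando, P. Secchi and P. Trebeschi, On the evolution equation of compressible vortex sheets, arXiv:1806.06740.

\bibitem{MT} A. Morando and P. Trebeschi, Two-dimensional vortex sheets for the nonisentropic Euler equations: linear stability, \emph{J. Hyperbolic Differ. Equ.} 5 (2008), 487--518.

\bibitem{MTW} A. Morando, P. Trebeschi and T. Wang, Two-dimensional vortex sheets for the nonisentropic Euler equations: nonlinear stability, arXiv:1808.09290.

\bibitem{RT} L. Ruan and Y. Trakhinin, Elementary symmetrization of inviscid two-fluid flow equations giving a number of instant results, arXiv:1810.04386.

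\bibitem{RWWZ} L. Ruan, D. Wang, S. Weng and C. Zhu, Rectilinear vortex sheets of inviscid liquid-gas two-phase flow: linear stability, \emph{Commun. Math. Sci.} 14 (2016), 735--776.

\bibitem{Taylor} M. E. Taylor, Reflection of singularities of solutions to systems of differential equations, \emph{Comm. Pure Appl. Math.} 28 (1975), 457--478.

\end{thebibliography}
\end{document}
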